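# A short proof of the volume and random walk estimates for decorated Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer determined the volume growth and random walk exponents of Kesten's tree with stable offspring law when each vertex is replaced by a random graph. We give a short, elementary proof of all four of her main theorems under the same hypotheses, including the logarithmic corrections and the annealed bounds. The main difficulty in the original proof is to control distances along all branches of a finite decorated tree at once. We do this by integrating the branching equation over one interval, which also gives the sharp tail of the height.

## 1. The theorem

### The model

Fix $\alpha\in(1,2)$ and put $\beta=\alpha-1$. Let $\xi$ be an offspring law with mean one and $\xi(k)\sim c_\xi k^{-1-\alpha}$, where $c_\xi>0$. In Kesten's tree, a vertex on the infinite spine has $k$ children with probability $k\xi(k)$. A uniformly chosen child continues the spine, and the others start independent $\xi$-Galton–Watson trees.

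For $k\ge1$, let $G_k$ be a random connected graph with a metric, a measure, and $k$ cyclically ordered boundary vertices. Replace each tree vertex with $K$ children by an independent copy of $G_{K+1}$, called a *block*. After a uniform rotation, match its boundary vertices with the parent and the children, and glue adjacent blocks at the matched vertices. Join the spare boundary vertex $z_0$ of the first block to a new root $o$ by an edge of length one.

Distances add across blocks, and $|y|$ denotes the distance from $o$ to $y$. Let $B(r)$ be the ball of radius $r$ about $o$, either open or closed. The measure $\mu$ is the sum of the block measures and a unit mass at $o$. In statements about the walk, all measures are degree measures, so the root edge also gives a unit mass to $z_0$.

The hypotheses are those of [1, Assumption 1.1]. There are $d,R,v\ge1$ and $c,C,\varepsilon>0$ such that the following hold for all $\lambda>0$ and $k\ge 1$, with $k\ge2$ in the lower bounds.

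* **(D)** With probability at least $c$, a uniform pair of distinct boundary vertices of $G_k$ is at distance at least $ck^{1/d}$. Also $\mathbf P(\operatorname{diam}G_k\ge\lambda k^{1/d})\le C\lambda^{-(\alpha+\varepsilon)/\beta}$.
* **(R)** The same holds for the effective resistance metric, with $R$ in place of $d$.
* **(V)** The total mass $U_k$ of $G_k$ satisfies $\mathbf P(U_k\ge ck^v)\ge c$ and $\mathbf P(U_k\ge\lambda k^v)\le C\lambda^{-(\alpha+\varepsilon)/v}$.

Let $(X_t)$ be simple random walk from $o$. We write $P_\omega,E_\omega$ for its quenched law and expectation, and $\mathbf P,\mathbf E$ when all randomness is averaged. Put
$$\tau_r=\min\{t:X_t\notin B(r)\},\qquad X_t^*=\max_{s\le t}|X_s|,\qquad S_t=\mu(\{X_0,\dots,X_t\}).$$
Let $p_t=P_\omega(X_t=o)$. Since $o$ has degree one, this is the heat kernel $p_t(o,o)$.

### Statement

For $s>0$, set $g_s(x)=x$ on $(0,1]$, and for $x\ge1$ set
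$$g_s(x)=\begin{cases}x^{1/s},&s<1,\\ x\log(ex),&s=1,\\ x,&s>1.\end{cases}$$
The distance, resistance, mass and time associated with $x$ steps of the spine will be
$$\ell(x)=g_{d\beta}(x),\qquad \varrho(x)=g_{R\beta}(x),\qquad m(x)=g_{\alpha/v}(x^{\alpha/\beta}),\qquad \theta(x)=\varrho(x)m(x).$$
Let $i_d,i_R,i_v$ be the indicators of $d\beta=1$, $R\beta=1$ and $v=\alpha$, and put
$$d_f=\frac{(d\beta\wedge1)(\alpha\vee v)}{\beta},\qquad d_w=d_f+\frac{d\beta\wedge1}{R\beta\wedge1},\qquad d_s=\frac{2d_f}{d_w}.$$
In the following table, $r\ge1$ is real and $t\ge1$ is an integer. The last two columns record that $F(u)\asymp u^{a}(\log eu)^{a'}$ for $u\geq1$, as one checks by substitution.

| Quantity $Y$ | $F$ | $a$ | $a'$ |
|---|---|---|---|
| $\mu(B(r))$ | $m(\ell^{-1}(r))$ | $d_f$ | $i_v-i_dd_f$ |
| $\tau_r,\ E_\omega\tau_r$ | $\theta(\ell^{-1}(r))$ | $d_w$ | $i_v+i_R-i_dd_w$ |
| $X^*_t,\ E_\omega\lvert X_t\rvert$ | $\ell(\theta^{-1}(t))$ | $1/d_w$ | $i_d-(i_v+i_R)/d_w$ |
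| $S_t$ | $m(\theta^{-1}(t))$ | $d_s/2$ | $i_v-(i_v+i_R)d_s/2$ |
| $p_{2t}$ | $1/m(\theta^{-1}(t))$ | $-d_s/2$ | $(i_v+i_R)d_s/2-i_v$ |

**Theorem.** *Assume (D) and (V). For statements about the walk, assume also (R) and use degree measures. Then the walk is almost surely recurrent, and each pair $(Y,F)$ in the table has the following properties.*

1. *For all $u,\lambda\ge1$,*
$$\mathbf P\big(\lambda^{-1}F(u)\le Y_u\le\lambda F(u)\big)\ge1-C\lambda^{-\gamma}.$$
2. *For every $Y$ other than $E_\omega|X_t|$, and every $A>1/\gamma$, almost surely for all large $u$,*
$$(\log u)^{-A}F(u)\le Y_u\le(\log u)^AF(u).$$
3. *For all $u\ge1$, we have $\mathbf EY_u\ge cF(u)$ and $\mathbf E[Y_u^{\gamma/2}]\le CF(u)^{\gamma/2}$.*

*The exponent $\gamma>0$ depends only on $\alpha,d,R,v$. For $\mu(B(r))$ one can take $\gamma=\beta/(4\alpha\vee2v)$.*

This contains the volume, recurrence, quenched and annealed theorems of [1] (Theorems 1.3–1.6). In particular, the fractal dimension, spectral dimension and displacement exponent are almost surely $d_f$, $d_s$ and $1/d_w$.

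Two conventions are needed here, as they are in reading [1]. Multiplicative constants may depend on $\xi$ and on the constants in the hypotheses. Also, we write $\log eu$ for $\log u$, which degenerates at $u=1$.

### Previous work and what is new

Croydon and Kumagai [5] treated the undecorated tree, and Björnberg and Stefánsson [4] treated looptrees. The general theorem is due to Archer [1], and I know of no other proof of it.

Her main technical step bounds the height of a conditioned decorated tree. It uses spinal decompositions along a maximising branch, an adaptation of Marzouk's Hölder estimates for discrete snakes, and two applications of Kolmogorov's continuity criterion. Kortchemski's estimates for conditioned trees are then used to change and remove the conditioning. The volume bounds use the Vervaat transform and a local limit theorem, and the walk estimates use the general theorems of Kumagai and Misumi [6]. Related diameter estimates for finite conditioned trees with $d\beta<1$ appear in [9] and [10, §8].

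The proof below uses none of these tools, and no tree is conditioned on its size or height.

* The height argument is replaced by inequality (5) and a short induction. This gives an upper tail matching the lower bound of [1, Proposition 3.1]. As noted in [1, Remark 3.4], the estimates there do not give this.
* The volume argument is replaced by one Laplace transform identity.
* The walk is studied between cut vertices of the spine, so the resistance to the complement of a ball is never needed.

The ingredients have classical antecedents. Our height variable is the extinction time of a Sevastyanov branching process. Studying such times through the branching equation goes back to Sevastyanov, Vatutin and Topchii. See Sagitov [8], whose Proposition 1 uses a related bootstrap with finite variance and finite mean generation length. Section 5 adapts standard electrical and chaining arguments [2, 3, 5, 6], with proofs included. The only outside results we use are the extinction of critical Galton–Watson trees, the series law, and two textbook identities stated in Section 5.

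## 2. Elementary estimates

Call an increasing bijection $f$ of $(0,\infty)$ a *gauge* if $f(1)=1$ and, for some $b$,
$$\lambda f(x)\le f(\lambda x)\le\lambda^bf(x)\qquad(x>0,\ \lambda\ge1).$$
The logarithmic derivative $xg_s'(x)/g_s(x)$ lies in $[1,2\vee s^{-1}]$ for $x\ne1$. Hence $\ell,\varrho,m,\theta$ are gauges, and for $m$ we can take $b=(2\alpha\vee v)/\beta$.

A *bush* is a decorated $\xi$-Galton–Watson tree. A *bead* is a spine block together with the bushes attached to it. The infinite graph consists of the root edge followed by a chain of i.i.d. beads. The entrance and exit of a bead form a uniform pair of distinct boundary vertices of its spine block.

We use $\mathbf P$ for the law of a bush and $\mathbf P^*$ for the law of a bead. In both cases $K,D,U$ denote the number of children, the diameter and the mass of the first block, and $J=K+1$.

The probability that $J=k$ is asymptotic to a multiple of $k^{-1-a}$, where $a=\alpha$ under $\mathbf P$ and $a=\beta$ under $\mathbf P^*$. Summing gives, under either law and for $y\ge1$,
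$$P(J\ge y)\asymp y^{-a},\qquad E[(J/y)^p\wedge1]\asymp y^{-(a\wedge p)}\quad(0<p\ne a).\tag{1}$$

For $u\in[0,1]$, let $\psi(u)=\mathbf E[(1-u)^K]-1+u$. Since $\mathbf EK=1$, this is the mean of $(1-u)^K-1+Ku$. That quantity lies between $0$ and $Ku\wedge(Ku)^2$, and it is at least $1$ when $Ku\ge2$. Summing against $\xi$ gives
$$\psi(u)\asymp u^\alpha.\tag{2}$$

For a random variable $Y\ge0$, put
$$\phi_Y(h)=E[1-e^{-Y/h}]\asymp\frac{E[Y\wedge h]}h .$$
Say that $Y$ *has scale $f$* if $\phi_Y(f(x))\asymp1/x$ for $x\ge1$. A sum $\Sigma_n$ of $n$ independent copies of $Y$ satisfies $Ee^{-\Sigma_n/h}=(1-\phi_Y(h))^n$. If $Y$ has scale $f$, Markov's inequality applied to $1-e^{-\Sigma_n/h}$ and to $e^{-\Sigma_n/h}$ therefore gives
$$P(\Sigma_n\ge f(\lambda n))\le C/\lambda\quad(\lambda\ge1),\qquad P(\Sigma_n\le f(n/\lambda))\le e^{1-c\lambda}\quad(1\le\lambda\le n).\tag{3}$$

**Lemma 1.** *Under $\mathbf P^*$, both $D$ and the distance from entrance to exit have scale $\ell$. The mass $U$ has scale $g_{\alpha/v}$ under $\mathbf P$ and scale $g_{\beta/v}$ under $\mathbf P^*$.*

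*Proof.* Each of these variables $Y$ satisfies
$$P(Y\ge cJ^\zeta\mid J)\ge c\quad(J\ge2),\qquad P(Y\ge y\mid J)\le C(J^\zeta/y)^p.$$
Here $(\zeta,p)=(1/d,(\alpha+\varepsilon)/\beta)$ for distances and $(\zeta,p)=(v,(\alpha+\varepsilon)/v)$ for masses. Put $s=a/\zeta$. In every case $p>s\wedge1$, and the claim is that $Y$ has scale $g_s$.

If $s>1$, then $0<EY\le CE[J^\zeta]<\infty$, so $\phi_Y(h)\asymp1/h$ for $h\ge1$. If $s\le1$, then (1) gives $P(Y\ge y)\asymp y^{-s}$ for $y\ge1$. Integrating, we get $\phi_Y(h)\asymp h^{-s}$ when $s<1$ and $\phi_Y(h)\asymp h^{-1}\log(eh)$ when $s=1$. ∎

## 3. Geometry

### The height of a bush

Let $H$ be the largest sum of block diameters along a line of descent starting at the first block of a bush. It is almost surely finite, and it bounds the distance from the entrance of the bush to each of its vertices.

**Lemma 2.** *For $x\ge1$, we have $\mathbf P(H>\ell(x))\le Cx^{-1/\beta}$.*

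*Proof.* Write $H=D+H'$. Given the first block, $H'$ is the maximum of $K$ independent copies of $H$, with $H'=0$ if $K=0$. Let $q(y)=\mathbf P(H>y)$. Since $\mathbf P(H'\le y)=\mathbf E[(1-q(y))^K]$,
$$\psi(q(y))=\mathbf P(H'\le y)-\mathbf P(H\le y)=\mathbf P(H'\le y<H'+D).\tag{4}$$

Integrate this over $y\in[2h,3h]$. The length of $[H',H'+D)\cap[2h,3h]$ is at most $h\wedge D$, and it is zero if both $D\le h$ and $H'\le h$. It is therefore at most $h\mathbf 1_{\{D>h\}}+D\mathbf 1_{\{H'>h\}}$. Using (2) and the monotonicity of $q$ on the left, and a union bound on the right, we obtain
$$c\,q(3h)^\alpha\le\mathbf P(D>h)+\frac1h\,\mathbf E\big[D\,(Kq(h)\wedge1)\big].\tag{5}$$

We now show by induction that, for a large constant $A\ge1$,
$$q(A\ell(x))\le x^{-1/\beta}\qquad(x=1,3,9,\dots).\tag{6}$$
This is trivial for $x=1$. Assume it for $x$, and put $h=A\ell(x)$ and $y=x^{1/\beta}$, so that $q(h)\le1/y$. We bound the two terms of (5), with constants independent of $A$ and $x$.

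For the first term, fix $p\in[\alpha/\beta,(\alpha+\varepsilon)/\beta]$ with $p\ne\alpha d$. By (D) and (1),
$$\mathbf P(D>h)\le C\,\mathbf E[(J/h^d)^{p/d}\wedge1]\le Ch^{-(\alpha d\wedge p)}\le CA^{-1}x^{-\alpha/\beta}.$$
The last step uses $\alpha d\wedge p\ge(d\beta\wedge1)\alpha/\beta>1$ and $\ell(x)\ge x^{1/(d\beta\wedge1)}$.

For the second term, (D) gives $\mathbf E[D\mid J]\le CJ^{1/d}$. Hence
$$\mathbf E\big[D\,(Kq(h)\wedge1)\big]\le C\sum_{k\ge1}k^{1/d-1-\alpha}\Big(\frac ky\wedge1\Big)\le C\begin{cases}y^{1/d-\alpha},&d\beta<1,\\ y^{-1}\log(ey),&d\beta=1,\\ y^{-1},&d\beta>1.\end{cases}$$
In all three cases this is at most $C\ell(x)x^{-\alpha/\beta}$.

Thus (5) gives $q(3h)^\alpha\le CA^{-1}x^{-\alpha/\beta}$. Choose $A\ge3^{\alpha/\beta}C$. Then $q(3h)\le(3x)^{-1/\beta}$, and since $A\ell(3x)\ge3h$, this proves (6).

Finally, for $x\ge A$ choose $j$ with $3^j\le x/A<3^{j+1}$. Then $\ell(x)\ge A\ell(3^j)$, so $q(\ell(x))\le(3A/x)^{1/\beta}$. This bound is trivial for $x<A$. ∎

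### The mass of a bead

**Lemma 3.** *The total mass of a bead has scale $m$.*

*Proof.* Let $W$ be the mass of a bush. For $x\geq1$, put $h=m(x)$ and $u=\phi_W(h)$. The branching property gives $1-u=\mathbf E[e^{-U/h}(1-u)^K]$, that is,
$$\psi(u)=\mathbf E\big[(1-e^{-U/h})(1-u)^K\big].$$
Since $(1-u)^K\ge1/2$ when $Ku\le1/2$,
$$\psi(u)\le\phi_U(h)\le2\psi(u)+\mathbf P(Ku>1/2).$$
By (1) and (2), both outer expressions are of order $u^\alpha$. By Lemma 1, the middle one is of order $x^{-\alpha/\beta}$. Hence $u^\beta\asymp1/x$.

Now work under $\mathbf P^*$. The mass of the bead is $U+W'$, where $W'$ is the mass of its $K-1$ bushes. By (1),
$$\phi_{W'}(h)=\mathbf E^*[1-(1-u)^{K-1}]\asymp\mathbf E^*[(K-1)u\wedge1]\asymp u^\beta\asymp1/x.$$
Also $m(x)\ge x^{v/\beta}=g_{\beta/v}(x)$, so Lemma 1 gives $\phi_U(h)\le C/x$. The result follows from $\phi_{W'}\le\phi_{U+W'}\le\phi_U+\phi_{W'}$. ∎

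### The first $n$ beads

Let $\Gamma_n$ consist of the root edge and the first $n$ beads, and let $z_n$ be the exit of the $n$th bead. The rest of the graph is attached to $\Gamma_n$ only at $z_n$. Writing $\mathcal R$ for effective resistance, put
$$L_n=|z_n|,\qquad\bar L_n=\sup_{y\in\Gamma_n}|y|,\qquad\mathcal R_n=\mathcal R(o,z_n),\qquad\bar{\mathcal R}_n=\sup_{y\in\Gamma_n}\mathcal R(o,y).$$
Let $M_n$ be the total mass of the root edge and the blocks of $\Gamma_n$, so that
$$\mu(\Gamma_n\setminus\{z_n\})\le M_n\le\mu(\Gamma_n).$$
All five quantities are at least $1$.

**Proposition 4.** *Let $(Z,f)$ be one of $(L,\ell)$, $(\bar L,\ell)$, $(M,m)$ or, under (R), one of $(\mathcal R,\varrho)$, $(\bar{\mathcal R},\varrho)$. For all $n,\lambda\ge1$,*
$$\mathbf P\big(f(n/\lambda)<Z_n<f(\lambda n)\big)\ge1-C/\lambda.$$

*Proof.* Apart from the root edge, which contributes $1$ or $2$, the variables $L_n$ and $M_n$ are i.i.d. sums. Lemmas 1 and 3 and (3) give the claim for them. The root edge is absorbed by $3f(\lambda n)\le f(3\lambda n)$, and for $\lambda>n$ the lower bound follows from $Z_n\ge1$.

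Next, $L_n\le\bar L_n\le1+\sum_{i\le n}D_i+\max H$, where the $D_i$ are the diameters of the spine blocks and the maximum is over the bushes of $\Gamma_n$. By Lemma 1 and (3), the sum is less than $\ell(\lambda n)$ outside an event of probability at most $C/\lambda$. By Lemma 2 and (1),
$$\mathbf P\big(\max H>\ell(\lambda n)\big)\le n\,\mathbf E^*\big[CJ(\lambda n)^{-1/\beta}\wedge1\big]\le C/\lambda .$$
So $\bar L_n<\ell(3\lambda n)$ with probability at least $1-C/\lambda$, as required.

Blocks meet only at cut vertices, so by the series law resistances add across blocks just as distances do. The resistance statements are therefore the distance statements applied to the resistance metric. ∎

## 4. Volume growth

Call an event depending on $\lambda\ge1$ *likely* if its probability is at least $1-C\lambda^{-\gamma}$, uniformly in all other parameters, for some $\gamma>0$ depending only on $\alpha,d,R,v$. Only large $\lambda$ matter, and a fixed finite intersection of likely events is likely.

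For families of nonnegative random variables, write $Y\preceq Z$ if $\{Y\le\lambda Z\}$ is likely, and $Y\approx Z$ if also $Z\preceq Y$. Part 1 of the theorem says that $Y\approx F$. We use three immediate properties.

* The relation $\preceq$ is transitive and respects sums and products.
* We have $Y\preceq E_\omega Y$, by Markov's inequality.
* For each of our gauges $f$, we have $Y\preceq f(x)$ if and only if $\{Y<f(\lambda x)\}$ is likely, and similarly for lower bounds. Here $\lambda$ may be replaced by a fixed multiple of a fixed positive power of $\lambda$.

**Part 1 of the theorem implies parts 2 and 3.** For part 2, take $A'\in(1/\gamma,A)$ and apply Borel–Cantelli with $u=2^j$ and $\lambda=j^{A'}$. Each quantity concerned is monotone in $u$ (for $p_{2t}$, see Section 5), and $F(2u)\asymp F(u)$. So the bounds extend to all large $u$. By Fubini's theorem, they hold $P_\omega$-almost surely for almost every graph. For part 3, the lower bound follows by fixing $\lambda$ large, and the upper bound follows by integrating the tail.

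It remains to prove part 1 and recurrence. The next lemma changes the variable from the number of beads to a radius or a time.

**Lemma 5.** *Let $f,g\in\{\ell,m,\theta\}$, and suppose that $Z_n,Z_n'\approx f(n)$ and $Q_n,Q_n'\approx g(n)$. Suppose that $Y_r\ge1$ and that, for all $r,n\ge1$,*
$$r<Z_n\ \Rightarrow\ Y_r\le Q_n,\qquad r>Z_n'\ \Rightarrow\ Y_r\ge Q_n'.$$
*Then $Y_r\approx g(f^{-1}(r))$.*

*Proof.* Put $x=f^{-1}(r)\ge1$. For $n=\lceil\lambda x\rceil$, it is likely that $Z_n>f(n/\lambda)\ge r$ and $Q_n<g(\lambda n)$. Then $Y_r\le g(2\lambda^2x)$.

Now take $n=\lfloor x/\lambda\rfloor$. If $n=0$, then $Y_r\ge1>g(x/\lambda)$. Otherwise it is likely that $Z'_n<f(\lambda n)\le r$ and $Q_n'>g(n/\lambda)$. In both cases $Y_r\ge g(x/(2\lambda^2))$. ∎

If $r<L_n$, then $B(r)\subset\Gamma_n\setminus\{z_n\}$, so $\mu(B(r))\le M_n$. If $r>\bar L_n$, then $B(r)\supset\Gamma_n$, so $\mu(B(r))\ge M_n$. Proposition 4 and Lemma 5 give
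$$\mu(B(r))\approx m(\ell^{-1}(r)).\tag{7}$$
In this application the exceptional probability is at most $C/\lambda$, and the error factor is at most $(2\lambda^2)^b$ with $b=(2\alpha\vee v)/\beta$. This gives the stated value $\gamma=1/(2b)$.

## 5. The random walk

From now on $\mu$ is the degree measure. Each $\Gamma_n$ is then finite, and $M_n$ is twice its number of edges. Let $T(y)$ be the hitting time of $y$, put $T_n=T(z_n)$, and let $N_t=\#\{0\le s<t:X_s=o\}$.

We use two standard identities [7, Chapter 2].

* On a connected recurrent graph, an excursion from $o$ hits $y\ne o$ with probability $1/(\deg(o)\mathcal R(o,y))$.
* On a finite connected graph, the expected commute time between two vertices is their effective resistance times twice the number of edges.

Until time $T_n$, the walk is the walk on $\Gamma_n$. So it reaches $z_n$ before returning to $o$ with probability $1/\mathcal R_n$. The increasing sequence $\mathcal R_n$ tends to infinity almost surely by Proposition 4. **This proves recurrence.**

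Excursions from $o$ are i.i.d., so for $y\neq o$ the variable $N_{T(y)}$ is geometric on $\{1,2,\dots\}$ with mean $\mathcal R(o,y)$. Considering the first excursion that hits $\{y,z_n\}$ also gives
$$P_\omega(T_n<T(y))\le\mathcal R(o,y)/\mathcal R_n.\tag{8}$$

By reversibility, $p_{2t}=\sum_yP_\omega(X_t=y)^2/\mu(y)$. This is nonincreasing in $t$, because the transition operator is a contraction on $L^2(\mu)$. By Cauchy–Schwarz, for every vertex set $\Lambda$,
$$P_\omega(X_t\in\Lambda)^2\le\mu(\Lambda)\,p_{2t}.\tag{9}$$

### Step 1. Visits to the root

Splitting the walk at $T(y)$ gives $E_\omega N_t\le\mathcal R(o,y)+E_\omega^yN_t$, where the superscript is the starting point. Since $\mu$ is invariant and $\mu(o)=1$, we have $\sum_y\mu(y)E_\omega^yN_t=t$. Averaging over $y\in\Gamma_n$ with respect to $\mu$ gives
$$E_\omega N_t\le\bar{\mathcal R}_n+t/M_n.$$
Taking $n=\lceil\theta^{-1}(t)\rceil$ and using Proposition 4, we get
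$$N_t\preceq E_\omega N_t\preceq\varrho(\theta^{-1}(t)).\tag{10}$$

### Step 2. Hitting times of the cut vertices

We claim that
$$T_n\approx E_\omega T_n\approx\theta(n).\tag{11}$$
The commute time identity gives $T_n\preceq E_\omega T_n\le M_n\mathcal R_n\preceq\theta(n)$.

For the lower bound, the geometric law gives $P_\omega(N_{T_n}\le\mathcal R_n/\lambda)\le1/\lambda$, so $N_{T_n}\succeq\varrho(n)$. Let $t=\lfloor\theta(n/\lambda^2)\rfloor$. If $t\ge1$, then by (10) it is likely that
$$N_t<\varrho(n/\lambda)<N_{T_n},$$
which forces $T_n>t$. If $t=0$, then $T_n>t$ trivially. So $T_n>\theta(n/\lambda^2)$ is likely, which proves (11).

### Step 3. The range at these times

We claim that $S_{T_n}\approx m(n)$. The upper bound follows from $S_{T_n}\le M_{n+1}$.

For the lower bound, let $k=\lfloor n/\lambda^3\rfloor$. If $k=0$, then $S_{T_n}\ge1>m(n/\lambda^3)$. Otherwise it is likely that
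$$\bar{\mathcal R}_k<\varrho(n/\lambda^2),\qquad\mathcal R_n>\varrho(n/\lambda),\qquad M_k>m(n/(2\lambda^4)).$$
On this event, (8) shows that each vertex of $\Gamma_k$ is unvisited at time $T_n$ with quenched probability at most $1/\lambda$. Markov's inequality for the unvisited mass then gives $S_{T_n}\ge M_k/2$ with quenched probability at least $1-2/\lambda$. This proves the claim.

### Step 4. Exit times, maximal displacement and range

Since $z_n$ separates $\Gamma_n$ from the rest of the graph,
$$\begin{aligned}r<L_n&\ \Rightarrow\ \tau_r\le T_n,&\qquad r>\bar L_n&\ \Rightarrow\ \tau_r\ge T_n,\\ t<T_n&\ \Rightarrow\ X^*_t\le\bar L_n,&t>T_n&\ \Rightarrow\ X_t^*\ge L_n,\\ t<T_n&\ \Rightarrow\ S_t\le M_n,&t>T_n&\ \Rightarrow\ S_t\ge S_{T_n}.\end{aligned}$$
The first line also holds with $E_\omega\tau_r$ and $E_\omega T_n$ in place of $\tau_r$ and $T_n$. Lemma 5 gives
$$\tau_r\approx E_\omega\tau_r\approx\theta(\ell^{-1}(r)),\qquad X_t^*\approx\ell(\theta^{-1}(t)),\qquad S_t\approx m(\theta^{-1}(t)).$$

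### Step 5. Return probabilities

In the last two steps we write $x=\theta^{-1}(t)$, so that $t=\varrho(x)m(x)$.

By monotonicity and (10), $t\,p_{2t}\le E_\omega N_{2t}\preceq\varrho(x)$. Thus $p_{2t}\preceq1/m(x)$.

Conversely, let $n=\lceil\lambda x\rceil$. By (11), $T_n>t$ is likely. Markov's inequality applied to $P_\omega(T_n\le t)$ shows that $P_\omega(T_n>t)\ge1/2$ is also likely. Apply (9) with $\Lambda=\Gamma_n\setminus\{z_n\}$. It is then likely that
$$p_{2t}\ge\frac1{4M_n}\ge\frac1{4m(2\lambda^2x)}.$$
Hence $p_{2t}\approx1/m(x)$.

### Step 6. Mean displacement

*Lower bound.* Let $\lambda\ge4$ and $r=\ell(x/\lambda^3)$. If $r\ge1$, then by (7), (9) and Step 5 it is likely that
$$P_\omega(X_t\in B(r))^2\le\frac{m(x/\lambda^2)}{m(x/\lambda)}\le\frac14.$$
If $r<1$, then $B(r)=\{o\}$ and $P_\omega(X_t=o)\le1/\deg(z_0)\le1/2$. In both cases $E_\omega|X_t|\ge r/2$. Hence $E_\omega|X_t|\succeq\ell(x)$.

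*Upper bound.* We first show that
$$\mathbf P(T_{kn}\le t)\le\mathbf P(T_n\le t)^k.\tag{12}$$
Given the graph, the increments $T_{(j+1)n}-T_{jn}$ are independent, by the strong Markov property. Since $T_0=1$, the event $T_{kn}\le t$ forces each of the first $k$ increments to be at most $t-1$.

Fix an edge $e$ from $z_{jn}$ to another vertex of $\Gamma_{jn}$. Between times $T_{jn}$ and $T_{(j+1)n}$, delete the excursions from $z_{jn}$ into $\Gamma_{jn}$ that do not start along $e$. Shorten those that do to two steps, along $e$ and back. What remains is simple random walk on the next $n$ beads with a pendant edge $e$, run from $z_{jn}$ until it hits $z_{(j+1)n}$. Its duration is at most the original increment and has the annealed law of $T_n-1$. The groups of $n$ beads are independent for different $j$, so averaging over the graph gives (12).

By (11), there is a constant $A\geq1$ such that $n=\lceil Ax\rceil$ satisfies $\mathbf P(T_n\le t)\le1/2$. Splitting according to the value of $k$ for which $T_{kn}\le t<T_{(k+1)n}$ gives
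$$E_\omega|X_t|\le\sum_{k\ge0}\bar L_{(k+1)n}\,P_\omega(T_{kn}\le t).$$
By Proposition 4, there is $\eta\in(0,1/2]$, depending only on $\alpha$ and $d$, such that $\mathbf E[\bar L_j^{2\eta}]\le C\ell(j)^{2\eta}$ for all $j\ge1$. Subadditivity of $u\mapsto u^\eta$, Cauchy–Schwarz, Jensen's inequality and (12) now give
$$\mathbf E\big[(E_\omega|X_t|)^\eta\big]\le\sum_{k\ge0}\mathbf E\big[\bar L_{(k+1)n}^{2\eta}\big]^{1/2}\,\mathbf P(T_{kn}\le t)^\eta\le C\sum_{k\ge0}\ell((k+1)n)^\eta\,2^{-k\eta}\le C\ell(x)^\eta.$$
By Markov's inequality, $E_\omega|X_t|\preceq\ell(x)$.

Part 1 now holds for every quantity in the table, and the theorem is proved. ∎
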